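\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Prog}{\mathsf{Prog}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Probabilistic Kleene algebra is incomplete]{Probabilistic Kleene algebra is incomplete and cannot be finitely completed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kleene algebra, saturation, silent step, simulation, probabilistic program, finite axiomatisability}

\begin{abstract}
The paper answers the completeness question for probabilistic Kleene algebra in the negative. In the first part we construct algebras whose elements have a silent and a visible part, and whose star is a reflexive and transitive closure but not a supremum of powers. They show that $a^*c\le(c+a(c+a))^*$, which holds for all probabilistic programs, does not follow from the axioms. In the second part we prove that every small fragment of these algebras is realised by finite-state programs. Hence no finite set of equations and rules that is sound for programs derives all their equations. The bound is sharp, since adding the existence of binary meets to the axioms makes them complete.
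\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equations between regular expressions have no finite equational basis \cite{Redko,Conway}, yet they all follow from finitely many equations and rules \cite{Kozen}. This makes Kleene algebra a convenient calculus of nondeterministic programs. One of its laws fails once programs may toss coins. In $x(y+z)$ the choice can depend on the outcome of $x$, whereas in $xy+xz$ it cannot. \emph{Probabilistic Kleene algebra} (pKA) weakens this law to an inequality and adjusts one induction rule accordingly.

The system was introduced by McIver and Weber \cite{MW} and applied to protocol verification by McIver, Gonzalia, Cohen and Morgan \cite{MGCM}. Closely related axioms were studied by Takai and Furusawa \cite{TF} for tree languages and by M\"oller \cite{Moller} under the name of lazy Kleene algebra. The closest earlier result is due to McIver, Rabehaja and Struth \cite{MRS}. They show that an equation holds in all \emph{continuous} probabilistic Kleene algebras exactly when the automata of its two sides simulate each other. Continuity is an infinitary axiom, and to our knowledge it has remained open whether the finitary axioms suffice. Completeness is known in richer languages, for instance for dual-free game logic \cite{HK} and for Pradic's algebras with meets \cite{Pradic}. In the language of pKA the question has had no answer.

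The aim of this paper is to settle it. Put
\[
z_0=1,\qquad z_{n+1}=c+az_n,
\]
and for $p\ge2$ consider the inequality
\begin{equation}\tag{$I_p$}
a^*c\le z_p^{\,*}.
\end{equation}
Every $I_p$ holds for probabilistic programs and is witnessed by a simulation. We prove the following.
\begin{itemize}
\item No $I_p$ follows from the axioms of pKA (Theorem~\ref{thm:incomplete}).
\item Every finite set of universal axioms that is sound for programs fails to imply $I_p$ for all large $p$ (Theorem~\ref{thm:main}). The same holds if the axioms are sound for all continuous, or just all finite, probabilistic Kleene algebras.
\end{itemize}
So Kozen's theorem has no probabilistic counterpart, whichever sound equations and rules one chooses.

Our model of programs is adapted from Brengos's treatment of weak bisimulation \cite{Brengos}. There a silent step is the unit of a monad, and iteration is \emph{saturation}: the least reflexive and transitive morphism above a given one in an ordered Kleisli category. Distributivity is deliberately not assumed, so that convex sets of distributions are covered. The formula $\alpha^*=\bigvee_n(1\vee\alpha)^n$ appears there only as a consequence of additional hypotheses. We exploit the room between this definition and this formula. We build algebras, again with the silent part as the unit, in which all saturations exist although some of the suprema do not. We then show that a bounded number of elements cannot detect the difference.

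Three further ingredients have precedents. Cycles of growing length are the classical obstacle to finite \emph{equational} bases \cite{Redko,Conway,Sewell,AFI}. Those arguments do not exclude finite sets of rules, as Kozen's theorem shows. Least fixed points taken only among the elements that are present are familiar from Henkin models of induction \cite{BT}. The use of meets as invariants in Section~\ref{sec:eq} is in the spirit of \cite{DDP,Pradic}, and we claim no novelty for it.

Section~\ref{sec:basics} fixes the definitions. Section~\ref{sec:eq} describes the equations of programs. Section~\ref{sec:K} constructs our algebras, and Section~\ref{sec:inc} derives incompleteness. Section~\ref{sec:prog} represents the finite algebras by programs, which leads to the main theorem in Section~\ref{sec:main}. Section~\ref{sec:sum} summarises the results and states their limits.

\section{Basic notions and properties}\label{sec:basics}

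\subsection{Probabilistic Kleene algebras}
We use the signature $(+,\cdot,{}^*,0,1)$ and write $x\le y$ for $x+y=y$. A \emph{probabilistic Kleene algebra} is a structure satisfying the following axioms.
\begin{enumerate}
\item[(A1)] $(+,0)$ is a join-semilattice with least element, $(\cdot,1)$ is a monoid, and $0x=x0=0$.
\item[(A2)] $(x+y)z=xz+yz$ and $xy+xz\le x(y+z)$.
\item[(A3)] $x^*=1+xx^*$.
\item[(A4)] $xy\le y$ implies $x^*y\le y$.
\item[(A5)] $y(1+x)\le y$ implies $yx^*\le y$.
\end{enumerate}
Axiom (A2) makes the product monotone. We say that a pKA \emph{has meets} if any two elements have a greatest lower bound. A \emph{universal axiom} is the universal closure of a Boolean combination of equations. Equations and rules such as (A4) are universal axioms.

The first part of the next lemma says that the star is a saturation in the sense of conditions (1)--(4) of \cite[Section 5]{Brengos}.

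\begin{lem}\label{lem:sat}
In a pKA, $x^*$ is the least $w$ with $1\le w$, $x\le w$ and $ww\le w$. In a finite pKA, $x^*=(1+x)^n$ for all large $n$.
\end{lem}
\begin{proof}
By (A3) and (A4), $x^*$ has the three properties. If $1\le w$ and $xw\le w$, then $x^*\le x^*w\le w$. This applies to every $w$ with the three properties. It also applies to $w=(1+x)^n$ once the powers have stabilised. Finally, $(1+x)x^*\le x^*$ gives $(1+x)^n\le x^*$ for all $n$.
\end{proof}

\subsection{Programs}
Let $X$ be a finite set. A \emph{program} on $X$ assigns to each $x\in X$ a convex, possibly empty, set $r(x)$ of probability distributions on $X$. For a program $s$ and a distribution $\phi$ put
\[
s[\phi]=\Big\{\sum_{w\in\supp\phi}\phi(w)\psi_w \;\Big|\; \psi_w\in s(w)\text{ for all }w\in\supp\phi\Big\}.
\]
The programs form an algebra $\Prog(X)$ with $0(x)=\varnothing$, $1(x)=\{\delta_x\}$ and
\begin{gather*}
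(r+s)(x)=\operatorname{conv}(r(x)\cup s(x)),\qquad
(rs)(x)=\bigcup_{\phi\in r(x)}s[\phi],\\
r^*(x)=\bigcup_n(1+r)^n(x).
\end{gather*}
These are the Kleisli composition, written from left to right, and the saturation of the convex monad $\mathcal{CM}$ of \cite[Section 8]{Brengos}, which goes back to \cite{VW,Jacobs}. We restrict to measures of mass one and allow the empty set, so that there is a least program.

\begin{lem}\label{lem:prog}
$\Prog(X)$ is a pKA with meets.
\end{lem}
\begin{proof}
Since the sets $s(w)$ are convex, for $0<t<1$ we have
\begin{equation}\label{eq:av}
s[t\phi+(1-t)\phi']=t\,s[\phi]+(1-t)\,s[\phi'].
\end{equation}
This gives convexity of $(rs)(x)$, associativity, and $(r+r')s=rs+r's$. The rest of (A1) and (A2) is immediate. The order is pointwise inclusion, so intersections are meets. Supports are finite, so the product preserves unions of chains in each argument. Axioms (A3)--(A5) now follow by induction on the powers of $1+r$.
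\end{proof}

We also use the algebra $\PT(X)$ of \emph{predicate transformers}. These are the monotone maps $f\colon\mathcal P X\to\mathcal P X$ with $f(\varnothing)=\varnothing$. The sum is pointwise union, the product is composition, and $f^*$ is the union of the powers of $1+f$. It is a finite pKA, and hence a continuous one.

\subsection{Expressions and simulation}
An \emph{expression} is a term over variables $a,b,c,\dots$. By (A1) and $0^*=1$, every expression is provably equal to $0$ or to an expression without $0$. From now on we consider only the latter kind.

Expressions are the states of an automaton \cite{Milner,Antimirov}. The expressions $1$ and $e^*$ are \emph{accepting}. A sum is accepting if one summand is, and a product is accepting if both factors are. The transitions are generated by $a\tr a1$ and the following rules.
\begin{itemize}
\item If $e\tr ae'$, then $e+f\tr ae'$, $f+e\tr ae'$, $ef\tr ae'f$ and $e^*\tr ae'e^*$.
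\item If $e$ is accepting and $f\tr af'$, then $ef\tr af'$.
\end{itemize}
Every expression reaches finitely many states, and at least one of them is accepting.

A \emph{simulation} is a relation $R$ between states with the following property. If $s\mathrel Rt$, then $t$ is accepting whenever $s$ is, and each $s\tr as'$ is matched by some $t\tr at'$ with $s'\mathrel Rt'$. We write $s\preceq t$ if some simulation relates $s$ to $t$.

\begin{lem}\label{lem:exp}
Every pKA satisfies $e=[e]+\sum_{e\tr ae'}ae'$, where $[e]$ is $1$ if $e$ is accepting and $0$ otherwise.
\end{lem}
\begin{proof}
We use induction on $e$. All cases except the star follow from (A1) and (A2). Write $e=[e]+e^+$ and $g=1+e^+e^*$. We must show $e^*=g$. By (A3) we have $g\le e^*$. Hence $eg\le g+e^+e^*=g$, and (A4) gives $e^*\le e^*g\le g$.
\end{proof}

\section{The equations of programs}\label{sec:eq}

In this section we identify the theory that the axioms are meant to capture. The result is a variant of the theorem of \cite{MRS}, with meets in place of continuity.

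\begin{thm}\label{thm:sim}
For expressions $e$ and $f$ the following are equivalent:
\begin{enumerate}
\item $e\preceq f$;
\item $e\le f$ holds in every pKA with meets;
\item $e\le f$ holds in $\Prog(X)$ for every finite set $X$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Fix a pKA with meets and a valuation of the variables. Call an expression $g$ \emph{bounded} if $g\preceq t$ for some state $t$ reachable from $f$. In that case let $M(g)$ be the meet of the values of all such $t$. If $g\preceq g'$ and $g'$ is bounded, then $g$ is bounded and $M(g)\le M(g')$. If $hg$ is bounded then so is $g$, because $hg$ reaches a state $h'g$ with $h'$ accepting, and $g\preceq h'g$.

We show by induction on $h$ that $h\cdot M(g)\le M(hg)$ whenever $hg$ is bounded. The simulations used below are read off the transition rules.
\begin{itemize}
\item For $h=1$ use $g\preceq1g$.
\item Let $h=a$ and $ag\preceq t$. Then $t\tr at'$ for some $t'$ with $g\preceq t'$. By Lemma~\ref{lem:exp} we get $aM(g)\le at'\le t$.
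\item For $h=h_1+h_2$ use $h_ig\preceq hg$ and (A2).
\item For $h=h_1h_2$ use $h_1(h_2g)\preceq hg$ and apply the hypothesis twice.
\item Let $h=k^*$. From $k(hg)\preceq hg$ we get $k\,M(hg)\le M(hg)$. Since $g\preceq hg$, axiom (A4) gives $h\,M(g)\le h\,M(hg)\le M(hg)$.
\end{itemize}
By Lemma~\ref{lem:exp} we have $1\le M(1)$. Since $e1\preceq f$, it follows that $e\le e\,M(1)\le M(e1)\le f$.

(2)$\Rightarrow$(3) is Lemma~\ref{lem:prog}.

(3)$\Rightarrow$(1). Suppose $e\not\preceq f$. The automata are finite, so simulation fails within some number $n$ of steps. Unfold $e$ to depth $n$ and prolong each leaf by a path to an accepting state. This gives a finite tree with accepting leaves, whose root $v_0$ satisfies $v_0\preceq e$ and $v_0\not\preceq f$.

Let $X$ consist of the edges of the tree and a further point $\checkmark$. For a node $v$ let $O(v)$ consist of its outgoing edges, together with $\checkmark$ if $v$ is accepting. This set is never empty. Interpret each variable $a$ as follows. If $x$ is an $a$-edge into $v$, then $a(x)$ contains just the uniform distribution on $O(v)$. Otherwise $a(x)=\varnothing$.

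Say that $g$ \emph{clears} $x$ if $\delta_\checkmark\in g(x)$. Dirac distributions are extreme points, so Lemma~\ref{lem:exp} yields two facts. First, $g$ clears $\checkmark$ iff $g$ is accepting. Second, $g$ clears an $a$-edge into $v$ iff some $g'$ with $g\tr ag'$ clears all of $O(v)$. By induction on the height of $v$, an expression $g$ clears all of $O(v)$ iff $v\preceq g$. So some point of $O(v_0)$ is cleared by $e$ and not by $f$, and $e\le f$ fails in $\Prog(X)$.
\end{proof}

\begin{lem}\label{lem:Ip}
The inequality $I_p$ holds in every pKA with meets. In particular it holds for programs, and $a^*c\preceq z_p^{\,*}$.
\end{lem}
\begin{proof}
Put $H_i=z_i\,z_p^{\,*}$ and $g=H_1\wedge\dots\wedge H_p$. Then $H_{i+1}=cH_0+aH_i$. We have $1\le H_0$ and $H_p\le H_0$, so $g\le H_i$ for $0\le i\le p$. Hence $c+ag\le H_{i+1}$ for $0\le i<p$, which means $c+ag\le g$. By (A4) we get $a^*c\le a^*g\le g\le H_0$.
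\end{proof}

The invariant $g$ in this proof is not a term of the language. The next two sections show that no term can replace it.

\section{Algebras with a silent and a visible part}\label{sec:K}

We now associate a pKA with every structure of the following simple kind.

\subsection{Counters}
\begin{defi}
A \emph{counter} is a join-semilattice $D$ with a least element $0$ and a greatest element $\top$. It comes with a map $S\colon D\to D$ preserving binary joins and an element $o\ne\top$, such that
\begin{enumerate}
\item[(C1)] $Sd\le d$ holds only for $d=\top$;
\item[(C2)] $\top$ is the only element strictly above $o$.
\end{enumerate}
For $1\le m<\infty$ put $S_md=Sd\vee S^2d\vee\dots\vee S^md$. Put $S_\infty d=\top$.
\end{defi}

From $S(S\top)\le S\top$ and (C1) we get $S\top=\top$. Thus $S_m\top=\top$, and $S_m$ commutes with $S$ for every $m$.

\begin{exa}\label{ex:Dp}
For $p\ge2$ let $D_p=\mathbb N\cup\{\omega_i\mid i\in\mathbb Z_p\}\cup\{\top\}$. The natural numbers have their usual order and lie below every $\omega_i$. The $\omega_i$ are pairwise incomparable. With $Sn=n+1$, $S\omega_i=\omega_{i+1}$, $S\top=\top$ and $o=\omega_0$ this is a counter. The chain $\mathbb N$ has $p$ minimal upper bounds and no supremum.
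\end{exa}

\begin{exa}\label{ex:cut}
We obtain a finite counter by cutting the cycle of the $\omega_i$ at one place. Fix $j\in\mathbb Z_p$ and $B\in\mathbb N$. Define $t(i)\in\{0,\dots,p-1\}$ by $i\equiv j+1+t(i)$. Let
\[
D_{p,j,B}=\{0,\dots,B+p-1\}\cup\{\omega_i\mid i\in\mathbb Z_p\}\cup\{\top\}.
\]
The order is as before, except that $n\le\omega_i$ holds only if $n\le B+t(i)$. The map $S$ is as before, except that
\[
S(B+p-1)=S\omega_j=\top .
\]
Again $o=\omega_0$.

Any two incomparable elements have join $\top$. For $i\neq j$ we have $t(i+1)=t(i)+1$, and therefore $n\le\omega_i$ iff $Sn\le S\omega_i$. It follows that $S$ is monotone. It also follows that the images of two incomparable elements are incomparable or include $\top$. So $S$ preserves joins. Conditions (C1) and (C2) are clear.
\end{exa}

\subsection{The algebra $\K(D)$}
In the rest of this section $D$ is a fixed counter. Let
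\[
L=L(D)=(\{0,1\}\times D)\cup\{(2,o),(2,\top)\},
\]
ordered componentwise. By (C2) this is a join-semilattice, with least element $\bot=(0,0)$. We call the first component of an element its \emph{level} and the second its \emph{count}. The two elements of level $2$ are the \emph{exits}.

An element of $L$ may be read as a summary of a continuation. At level $2$ the continuation can stop. At level $1$ it can perform $c$ and stop. The count measures for how many $a$-steps this option stays available.

A \emph{downset} will mean a finite, possibly empty, union of sets $\dn l=\{l'\in L\mid l'\le l\}$. Every downset $U$ has a join $\bigvee U$. For $\nu\in\{0,1\}$ we write $\nu U$ for $U$ if $\nu=1$ and for $\varnothing$ otherwise. Likewise $\nu l$ is $l$ or $\bot$.

\begin{defi}
The set $\K(D)$ consists of the pairs $y=(\nu,F)$, where $\nu\in\{0,1\}$ and $F$ is a monotone map from $L$ to downsets. We require that for some $m\in\mathbb N\cup\{\infty\}$ and all $d\in D$,
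\begin{equation}\label{eq:reach}
F(0,d)=\varnothing,\qquad
F(1,d)=\begin{cases}\varnothing&\text{if }m=0,\\ \dn(0,S_md)&\text{if }m\ge1.\end{cases}
\end{equation}
We call $\nu$ the \emph{silent part}, $F$ the \emph{visible part} and $m$ a \emph{reach} of $y$. The \emph{action} of $y$ is the monotone map $|y|\colon L\to L$ given by
\[
|y|(l)=\nu l\vee\bigvee F(l).
\]
\end{defi}

So an element is determined by its silent part, a reach, and the values of $F$ at the two exits. As in \cite[Section 4]{Brengos}, the silent part carries the unit. We put $0=(0,\varnothing)$ and $1=(1,\varnothing)$. For $y=(\nu,F)$ and $y'=(\nu',F')$ we put
\[
y+y'=(\nu\vee\nu',\,F\cup F'),\qquad yy'=(\nu\nu',\ \nu F'\cup(F\circ|y'|)).
\]

\begin{lem}\label{lem:semiring}
These operations are well defined and satisfy (A1) and (A2). Moreover $|y+y'|=|y|\vee|y'|$ and $|yy'|=|y|\circ|y'|$. Let $m$ and $m'$ be reaches of $y$ and $y'$. Then $y+y'$ has reach $\max(m,m')$. The product $yy'$ has reach $m+m'$ if $\nu'=1$ and $m\ge1$, and reach $\nu m'$ otherwise, where $0\cdot\infty=0$.
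\end{lem}
\begin{proof}
The statements about sums are clear. Consider the product. The map $|y'|$ preserves level $0$, so the visible part of $yy'$ is empty on that level. If $\nu'=0$, then $|y'|(1,d)$ has level $0$. If $\nu'=1$, then $|y'|(1,d)=(1,d\vee S_{m'}d)$, where we read $S_0d$ as $0$. Since $S$ preserves joins, $S_m(d\vee S_{m'}d)=S_{m+m'}d$ for $m\ge1$. This gives the stated reach. Next,
\[
|yy'|(l)=\nu\Big(\nu'l\vee\bigvee F'(l)\Big)\vee\bigvee F(|y'|(l))=|y|(|y'|(l)).
\]
Therefore both $(yy')y''$ and $y(y'y'')$ have the visible part
\[
\nu\nu'F''\ \cup\ \nu(F'\circ|y''|)\ \cup\ (F\circ|y'|\circ|y''|).
\]
The law $y0=0$ holds because $F(\bot)=\varnothing$. The remaining laws follow from the definitions and the monotonicity of $F$.
\end{proof}

\subsection{Saturation in $\K(D)$}
\begin{lem}\label{lem:hat}
Let $y=(\nu,F)$ have reach $m$. For every $l\in L$ there is a least $l'\ge l$ with $\bigvee F(l')\le l'$. We denote it by $\hat y(l)$. It is given by
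\[
\hat y(l)=\begin{cases}(1,\top)&\text{if $l$ has level $1$ and $m\ge1$,}\\ l\vee\bigvee F(l)&\text{otherwise.}\end{cases}
\]
\end{lem}
\begin{proof}
In the first case $(1,\top)$ has the required property. Let $l'=(\lambda,d)\ge l$ also have it. Then $l'\ge(1,d)$, so $(0,Sd)\le\bigvee F(l')\le l'$. By (C1) we get $d=\top$, and so $l'\ge(1,\top)$.

In the second case either $F(l)=\varnothing$ or $l$ is an exit. So $l\vee\bigvee F(l)$ is either $l$ or the greatest element of $L$, and the claim follows.
\end{proof}

The map $\hat y$ is monotone, by leastness. We define
\[
y^*=(1,\ F\circ\hat y).
\]
By Lemma~\ref{lem:hat} this pair belongs to $\K(D)$. It has reach $0$ if $m=0$, and reach $\infty$ otherwise.

\begin{thm}\label{thm:K}
$\K(D)$ is a pKA, and $|y^*|=\hat y$.
\end{thm}
\begin{proof}
Let $l'=|y^*|(l)=l\vee\bigvee F(\hat y(l))$. Then $l\le l'\le\hat y(l)$, and hence $\bigvee F(l')\le l'$. By leastness $l'=\hat y(l)$. Axiom (A3) follows, since
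\[
1+yy^*=\big(1,\ \nu(F\circ\hat y)\cup(F\circ|y^*|)\big)=y^*.
\]

For (A4), let $w=(\rho,G)$ satisfy $yw\le w$. Then $F\circ|w|\subseteq G$. So $\bigvee F(|w|(l))\le|w|(l)$ for all $l$, which means $\hat y\circ|w|=|w|$. Therefore $y^*w=(\rho,\,G\cup(F\circ|w|))=w$.

For (A5), let $w(1+y)\le w$. This means that
\[
\rho F\subseteq G\qquad\text{and}\qquad G\circ|1+y|\subseteq G.
\]
We have $wy^*=(\rho,\ \rho(F\circ\hat y)\cup(G\circ\hat y))$. So it suffices to prove $G(\hat y(l))\subseteq G(l)$ for all $l$. In the second case of Lemma~\ref{lem:hat} we have $\hat y(l)=|1+y|(l)$, and we are done.

In the first case $l=(1,d)$ and $|1+y|(l)\ge(1,Sd)$. Hence $G(1,Sd)\subseteq G(1,d)$. Let $k$ be a reach of $w$. If $k=0$, then $G(1,\top)=\varnothing$. If $k\ge1$, the inclusion says that $S(S_kd)\le S_kd$. By (C1) we get $S_kd=\top$, and so $G(1,\top)=G(1,d)$.
\end{proof}

\section{Incompleteness}\label{sec:inc}

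We are now ready to answer the completeness question. Write $\K_p=\K(D_p)$.

\begin{thm}\label{thm:incomplete}
For every $p\ge2$ the inequality $I_p$ fails in the probabilistic Kleene algebra $\K_p$. In particular,
\[
a^*c\le(c+a(c+a))^*
\]
holds for all programs and is witnessed by a simulation, but does not follow from (A1)--(A5).
\end{thm}
\begin{proof}
Let $a=(0,F_a)$ and $c=(0,F_c)$, where
\[
F_a(\lambda,d)=\begin{cases}\dn(0,Sd)&\text{if }\lambda\ge1,\\ \varnothing&\text{if }\lambda=0,\end{cases}
\qquad
F_c(\lambda,d)=\begin{cases}\dn(1,0)&\text{if }\lambda=2,\\ \varnothing&\text{if }\lambda\le1.\end{cases}
\]
These are elements of $\K_p$, of reach $1$ and $0$ respectively. Let $u=(2,\omega_0)$. By induction on $n\ge1$,
\[
|z_n|(u)=(1,0)\vee(0,\omega_n)=(1,\omega_n).
\]
Thus $|z_p|(u)=(1,\omega_0)\le u$, and so $|z_p^{\,*}|(u)=u$. On the other hand,
\[
|a^*c|(u)=\hat a(1,0)=(1,\top)\not\le u .
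\]
So $I_p$ fails in $\K_p$. The remaining claims are Lemma~\ref{lem:Ip}.
\end{proof}

\begin{rem}
The powers of $1+a$ send $(1,0)$ to the elements $(1,n)$, all of which lie below $u$. The saturation has to jump over the bounds $(1,\omega_i)$, because $a$ rotates their counts. The loop $z_p^{\,*}$ makes a full turn in each round and need not jump.
\end{rem}

\section{Finite counters and programs}\label{sec:prog}

The purpose of this section is to show that a finite counter yields nothing beyond ordinary programs.

\begin{thm}\label{thm:embed}
If the counter $D$ is finite, then there is a finite set $X$ such that $\K(D)$ embeds both in $\Prog(X)$ and in $\PT(X)$.
\end{thm}
\begin{proof}
Let $X=L\times\{0,1\}$, with projection $\pi\colon X\to L$. For $Y\subseteq X$ put $\langle Y\rangle=\bigvee\pi(Y)$. For a distribution $\mu$ put $\langle\mu\rangle=\langle\supp\mu\rangle$. To $y=(\nu,F)$ we assign
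\begin{align*}
P_y(Y)&=\nu Y\cup\pi^{-1}F(\langle Y\rangle),\\
R_y(x)&=\nu\{\delta_x\}\cup V_F(x),\quad\text{where }V_F(x)=\{\mu\mid\pi x\in F(\langle\mu\rangle)\}.
\end{align*}

Both assignments are injective. Indeed, for $x\neq x'$ each of the conditions $x\in P_y(\{x'\})$ and $\delta_{x'}\in R_y(x)$ is equivalent to $\pi x\in F(\pi x')$. This determines $F$. Taking $x=x'$ with $\pi x=\bot$ determines $\nu$.

Both assignments preserve $0$ and $1$. The map $P$ clearly preserves sums. It preserves products because $\langle P_{y'}(Y)\rangle=|y'|(\langle Y\rangle)$.

Now consider $R$. The set $V_F(x)$ is closed under enlarging the support. So it contains every convex combination that gives positive weight to one of its members. Hence $R_y(x)$ is convex, and $R_{y+y'}=R_y+R_{y'}$.

Let $y'=(\nu',F')$. We prove $R_yR_{y'}=R_{yy'}$. If $\nu=1$, then $\delta_x$ contributes the set $R_{y'}(x)$ to $(R_yR_{y'})(x)$. This accounts for the parts $\nu\nu'$ and $\nu F'$ of $yy'$. It remains to show, for a distribution $\mu$ and $l=\langle\mu\rangle$, that
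\[
\mu\in R_{y'}[\phi]\text{ for some }\phi\in V_F(x)\iff\pi x\in F(|y'|(l)).
\]

Suppose $\mu=\sum_w\phi(w)\psi_w$ with $\phi\in V_F(x)$ and $\psi_w\in R_{y'}(w)$. For $w\in\supp\phi$ we have $\supp\psi_w\subseteq\supp\mu$. So either $\pi w\in F'(l)$, or $\nu'=1$ and $\pi w\le l$. Hence $\langle\phi\rangle\le|y'|(l)$, and $\pi x\in F(|y'|(l))$.

Conversely, suppose $\pi x\in F(|y'|(l))$, and let $N=\pi^{-1}F'(l)$. There are two candidates for a distribution $\phi$ with $\mu\in R_{y'}[\phi]$.
\begin{itemize}
\item If $\nu'=1$, take $\mu$ itself, with $\psi_w=\delta_w$.
\item If $N\ne\varnothing$, take the uniform distribution on $N$, with $\psi_w=\mu$.
\end{itemize}
At least one candidate is available, since otherwise $|y'|(l)=\bot$, whereas $F(\bot)=\varnothing$. Let $\phi$ be the average of the available candidates. Then $\mu\in R_{y'}[\phi]$ by \eqref{eq:av}. Also $\langle\phi\rangle=|y'|(l)$, so $\phi\in V_F(x)$.

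Finally, $\K(D)$ is finite. By Lemma~\ref{lem:sat} we have $y^*=(1+y)^n$ for all large $n$. So both assignments preserve the star.
\end{proof}

\section{No finite axiomatisation}\label{sec:main}

We now show that a few elements of $\K_p$ cannot tell whether the cycle of the $\omega_i$ has been cut. Away from the exits an element behaves in a uniform way, given by its reach. At the exits it produces only two values. So $n$ elements occupy at most $2n$ places on the cycle, and we cut elsewhere.

Let $T$ be a subset of an algebra. A \emph{partial embedding} of $T$ into another algebra is an injective map on $T$ that preserves each operation, constants included, whenever the arguments and the result lie in $T$.

\begin{thm}\label{thm:local}
Let $T\subseteq\K_p$ have at most $n$ elements, and let $p\ge2n+2$. Then $T$ has a partial embedding into $\K(D')$ for some finite counter $D'$.
\end{thm}
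\begin{proof}
Write $y=(\nu_y,F_y)$ for $y\in T$. Let $m_y$ be the reach of $y$. It is unique, since $S_m0=m$ in $D_p$ for finite $m\ge1$.

\emph{The choice of $D'$.} Let $E\subseteq L(D_p)$ consist of the two exits, the elements $(1,\omega_0)$ and $(1,\top)$, and all $|y|(l)$ with $y\in T$ and $l$ an exit. At most $2n+1$ of the $\omega_i$ occur as counts in $E$. Choose $j$ such that $\omega_j$ does not occur.

Choose $k\in\mathbb N$ that bounds all finite reaches $m_y$. Let $k$ also bound all finite counts of maximal elements of the downsets $F_y(l)$, for $y\in T$ and $l$ an exit. Then $k$ bounds the finite counts in $E$ as well. Put $D'=D_{p,j,2k}$.

Let $L_0$ be the set of elements whose count is not a natural number above $2k$. It is a subsemilattice of both $L(D_p)$ and $L(D')$, with the same order and the same joins in each. For a downset $U$ of $L(D_p)$ generated by elements of $L_0$, let $U'$ be the downset of $L(D')$ generated by the same elements. The map $U\mapsto U'$ is well defined and injective. It preserves inclusions and unions, and $\bigvee U'=\bigvee U$.

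\emph{The map.} For $y\in T$ put $h(y)=(\nu_y,G_y)$. On levels $0$ and $1$ define $G_y$ by \eqref{eq:reach} in $D'$, with reach $m_y$. On an exit $l$ put $G_y(l)=F_y(l)'$. We claim that
\begin{equation}\label{eq:commute}
G_y(l)=F_y(l)'\qquad\text{for all }y\in T\text{ and }l\in E.
\end{equation}
For exits this is the definition. On level $0$, and on level $1$ when $m_y=0$, both sides are empty. Otherwise $l=(1,d)$ and $m=m_y\ge1$. We must check that $S_md$ is the same in both counters.
\begin{itemize}
\item If $m=\infty$ or $d=\top$, it is $\top$.
\item If $m$ and $d$ are finite, it is $d+m\le2k$.
\item If $d=\omega_i$, then $i\ne j$. The value is $\omega_{i+1}$ for $m=1$ and $\top$ for $m\ge2$.
\end{itemize}
This proves \eqref{eq:commute}.

The map $G_y$ is monotone on levels $0$ and $1$. The greatest element of these levels below $(2,\omega_0)$ is $(1,\omega_0)$, and the greatest one below $(2,\top)$ is $(1,\top)$. These four elements lie in $E$. So \eqref{eq:commute} and the monotonicity of $F_y$ show that $G_y$ is monotone on all of $L(D')$. Thus $h(y)\in\K(D')$.

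The map $h$ is injective. Indeed, $h(y)$ determines $\nu_y$ and the values of $F_y$ at the exits, and $G_y(1,0)$ determines $m_y$.

\emph{The operations.} Clearly $h$ preserves $0$ and $1$. The silent part and the reach of a sum, product or star are computed from those of the arguments by rules that do not depend on the counter. So it remains to compare visible parts at an exit $l$. For every $w\in T$ we have $|h(w)|(l)=|w|(l)\in E$.

The case of sums is immediate. Let $y,w,yw\in T$. By \eqref{eq:commute}, the visible part of $h(y)h(w)$ at $l$ is
\[
\nu_yG_w(l)\cup G_y(|w|(l))=\big(\nu_yF_w(l)\cup F_y(|w|(l))\big)'=G_{yw}(l).
\]
Let $y,y^*\in T$. By Lemma~\ref{lem:hat}, both $\hat y$ and $\widehat{h(y)}$ send $l$ to the exit $l'=l\vee\bigvee F_y(l)$. So the visible part of $h(y)^*$ at $l$ is $G_y(l')=F_y(l')'=G_{y^*}(l)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Phi$ be a finite set of universal axioms. Assume that each of them holds in $\Prog(X)$ for all finite $X$, or holds in $\PT(X)$ for all finite $X$. Let each have at most $n$ distinct subterms. Then for every $p\ge2n+2$ the inequality $I_p$ does not follow from $\Phi$ together with (A1)--(A5).
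\end{thm}
\begin{proof}
By Theorems~\ref{thm:K} and~\ref{thm:incomplete} it suffices to show that $\K_p$ satisfies $\Phi$. Suppose that an axiom in $\Phi$ fails in $\K_p$ under some valuation. Let $T$ be the set of values of its subterms. Theorem~\ref{thm:local} gives a partial embedding $h$ of $T$ into $\K(D')$ with $D'$ finite.

Compose the valuation with $h$. By induction on subterms, the new value of each subterm is the image of the old one. Since $h$ is injective, every equation in the axiom keeps its truth value. So the axiom fails in $\K(D')$. By Theorem~\ref{thm:embed} it fails both in $\Prog(X)$ and in $\PT(X)$ for some finite $X$. This contradicts the assumption.
\end{proof}

\begin{cor}
Consider any one of the following classes: the algebras $\Prog(X)$, the algebras $\PT(X)$, the finite pKAs, the continuous pKAs. No finite set of universal axioms that holds in this class implies all the equations of the class.
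\end{cor}
\begin{proof}
Each of the last three classes contains the algebras $\PT(X)$, so Theorem~\ref{thm:main} applies to all four. The members of the first three classes have meets, so they satisfy every $I_p$ by Lemma~\ref{lem:Ip}. Continuous pKAs satisfy $I_p$ by $a^*c\preceq z_p^{\,*}$ and the theorem of \cite{MRS} quoted in the introduction.
\end{proof}

\begin{rem}
The restriction to universal axioms is necessary. The existence of binary meets is expressed by one first-order sentence. By Theorem~\ref{thm:sim}, adding it to (A1)--(A5) yields exactly the equations of programs.
\end{rem}

\section{Summary and future work}\label{sec:sum}

We have shown that the axioms of probabilistic Kleene algebra are incomplete, already for a short inequality in two variables. No finite set of sound equations and rules completes them. The results apply equally to weaker systems, such as lazy Kleene algebra, and to reasoning about monotone predicate transformers with choice, composition and iteration. The obstacle is that a saturation is least only among the invariants present in the algebra, while the invariant needed for $I_p$ is a meet.

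The hypothesis of Theorem~\ref{thm:main} is soundness of each axiom for convex programs or for predicate transformers. The semantics of \cite{MW,MGCM} imposes further closure conditions on the sets of distributions. It is a pKA with meets, so Theorem~\ref{thm:incomplete} shows that the axioms are incomplete for it too. However, the sets $V_F(x)$ of Section~\ref{sec:prog} need not be topologically closed. We therefore do not exclude finite systems whose rules are sound only for that semantics. Nor do we exclude rules that merely preserve the validity of equations, or rules with syntactic side conditions.

Since the consequences of (A1)--(A5) form a proper part of the simulation preorder, deciding simulation does not decide derivability. It would be interesting to know whether derivability is decidable.

\end{document}
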